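\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\wWP}{\omega_{\mathrm{WP}}}
\newcommand{\wTh}{\omega_{\mathrm{Th}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cos}{Cos}

\begin{document}

\title{Hamiltonian flows and the cosine formula via Stokes's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farre showed that a power of a pseudo-Anosov mapping class acts on Teichm\"uller space as the time one map of a Hamiltonian flow, generated by a quadratic polynomial in lengths of transverse H\"older distributions. He also expressed the Poisson bracket of two such lengths as an integral of cosines, provided that one of the laminations is generic. We derive both theorems from a short computation with Stokes's theorem, which represents the Hamiltonian vector field of a length function by an explicit smooth $1$-form. The resulting proof of the cosine formula uses no train tracks, no ergodic theory and no approximation by curves, and it applies to every pair of transverse laminations.
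\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $S$ be a closed oriented surface of genus at least two, and let $2N$ be the dimension of its Teichm\"uller space $\T(S)$. For a geodesic lamination $\lambda$, write $\cH(\lambda)$ for Bonahon's space of transverse H\"older distributions. Each $\alpha\in\cH(\lambda)$ has a length function $\ell_\alpha:\T(S)\to\RR$. This note gives short proofs of the two main theorems of Farre \cite{Farre}, which concern these functions and the Weil--Petersson form $\wWP$.

For the first, let $\varphi$ be pseudo-Anosov, with $\varphi_*\mu_+=\Lambda\mu_+$ for a measured lamination $\mu_+$ and $\Lambda>1$. Suppose for now that $\mu_+$ is maximal and that $\varphi_*$ is diagonalizable on $\cH(\mu_+)$ with positive eigenvalues. Choose a basis $\alpha_1=\mu_+,\dots,\alpha_N,\beta_1,\dots,\beta_N$, symplectic for the Thurston form $\wTh$, with $\varphi_*\alpha_i=\Lambda_i\alpha_i$ and $\varphi_*\beta_i=\Lambda_i^{-1}\beta_i$.

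\begin{theorem}[Farre]\label{thm:pA}
The Hamiltonian flow of
\[F=\sum_{i=1}^N\log(\Lambda_i)\,\ell_{\alpha_i}\ell_{\beta_i}\]
is complete, and its time one map is $\varphi^{-1}$. Exactly one stretch line directed by $\mu_+$ is $\varphi$-invariant. The function $F$ vanishes on this line, and the flow traverses it forwards at constant speed for Thurston's metric.
\end{theorem}

Theorem \ref{thm:general} treats non-maximal $\mu_+$ and all Jordan types with a single formula. The second theorem, whose proof takes up most of \cite{Farre}, computes Poisson brackets of the functions from which $F$ is built.

\begin{theorem}\label{thm:cos}
Let $\lambda_1$ and $\lambda_2$ be geodesic laminations that meet transversally, that is, have no leaf in common. For all $\alpha_i\in\cH(\lambda_i)$ and $Z\in\T(S)$,
\[\{\ell_{\alpha_1},\ell_{\alpha_2}\}(Z)=\iint_Z\cos\theta\;d\alpha_1\,d\alpha_2,\]
where $\theta$ is the counterclockwise angle from a leaf of $\lambda_1$ to a leaf of $\lambda_2$.
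\end{theorem}

In \cite[Theorem 1.2]{Farre} both laminations are chain recurrent, $\lambda_1$ completes a measured lamination that is generic for a stratum of quadratic differentials, and $\alpha_1$ is a tangent vector at that measured lamination. Farre asks whether the restriction on $\lambda_1$ is needed. Theorem \ref{thm:cos} shows that it is not.

For curves and measured laminations the formula is due to Wolpert \cite{Wolpert} and Kerckhoff \cite{Kerckhoff}. Gendulphe \cite{Gendulphe} allowed one of the two arguments to be a distribution. When neither is a measure, the only earlier proof we know is Farre's. It passes from curves to measures and then to tangent vectors. The last step needs a rate of Hausdorff convergence, which comes from train track estimates, the conjugacy between the stretch and Teichm\"uller flows, and Masur--Veech ergodicity.

We instead evaluate Goldman's integral formula for $\wWP$ on closed $1$-forms supported near geodesics. This device is not new. Fillastre and Seppi \cite{FS} used it to prove Wolpert's formula for closed geodesics and balanced graphs, and Ablondi \cite{Ablondi} used it to prove twist--length duality for simple closed curves. Closest to our argument is the work of Bridgeman and Labourie \cite{BL}. They attach a dual form equivariantly to each geodesic and average against invariant measures, in order to compute Poisson brackets for Anosov representations; see also Jung \cite{Jung} for measured laminations. Our contribution is a version of the computation that is valid for distributions. Besides Bonahon's definitions, Theorem \ref{thm:cos} then needs only Goldman's formula and the classical theory of quasiconformal maps.

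The same computation gives a short proof of the theorem of S\"ozen and Bonahon \cite{SB} that $\wWP$ equals $\wTh$ in shear coordinates, which \cite{Farre} quotes. From there to Theorem \ref{thm:pA} we follow Farre's idea of taking a logarithm of the linear action of $\varphi$, but we need no normal forms. Like him, we quote the Thurston--Bonahon parametrization of $\T(S)$ for this step.

\begin{corollary}\label{cor:shear}
In Theorem \ref{thm:cos}, the integral is also the derivative of $\ell_{\alpha_1}$ in the direction $\alpha_2$, in the shear coordinates of any maximal lamination containing $\lambda_2$.
\end{corollary}

\subsection{Motivation}
A H\"older distribution need not be continuous for the uniform norm, so limiting arguments with it are delicate. On the other hand, it can be applied to any identity between smooth test functions. We therefore spread each geodesic over a strip of small \emph{fixed} width. Lengths and cohomology classes do not depend on the width, so it never has to tend to zero.

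\subsection{Outline of the paper}
Definitions are collected in \S\ref{sec:prelim}. In \S\ref{sec:field} we find the Hamiltonian vector field of a length function and obtain an integral formula \eqref{eq:bracket} for the bracket. We evaluate it for a single lamination in \S\ref{sec:flow}, which leads to Theorem \ref{thm:pA}, and for transverse laminations in \S\ref{sec:cos}. The proof of Theorem \ref{thm:cos} does not use \S\ref{sec:flow}.

\section{Preliminaries on H\"older distributions}\label{sec:prelim}

\subsection{Geodesics}
Give $V=\RR^3$ the form $\langle x,y\rangle=-x_0y_0+x_1y_1+x_2y_2$ and the cross product defined by $\langle a\times b,c\rangle=\det(a,b,c)$. Let $\HH^2$ be the upper sheet of $\langle x,x\rangle=-1$, with area form $\vol=\det(x,\cdot,\cdot)$. We identify $V$ with the Lie algebra of $\mathrm{SO}_0(2,1)$ by letting $a$ act as $x\mapsto x\times a$. Checking at $x=(1,0,0)$ and $n=(0,1,0)$ gives
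\begin{equation}\label{eq:cross}
\iota_{x\times a}\vol=-\langle a,dx\rangle,\qquad n\times(n\times a)=a-\langle a,n\rangle n\quad\text{if }\langle n,n\rangle=1.
\end{equation}

A geodesic is the zero set of $u_n(x)=\langle n,x\rangle$, where the unit normal $n$ is determined up to sign. The function $u_n$ is the hyperbolic sine of the signed distance to the geodesic. Let $\cG$ be the manifold of unoriented geodesics. \emph{Throughout, $n$ and $m$ denote normals of $g$ and $h\in\cG$.} These two geodesics cross exactly when $|\langle n,m\rangle|<1$.

\subsection{Transverse H\"older distributions}
Let $Z=\HH^2/\Gamma\in\T(S)$. For $0<a\le1$ and compact $K\subset\cG$, let $C^a_K$ be the Banach space of $a$-H\"older functions supported in $K$. A \emph{H\"older current} is a $\Gamma$-invariant linear functional $f\mapsto\int f\,d\alpha$ on the union of these spaces that is bounded on each of them. In particular it is a distribution in the usual sense.

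The space $\cH(\lambda)$ consists of the H\"older currents supported in the set $\widetilde\lambda\subset\cG$ of lifted leaves, and for these $\int f\,d\alpha$ depends only on $f|_{\widetilde\lambda}$ \cite[Proposition 5 and Lemma 1]{BonTop}. Currents are carried from one point of $\T(S)$ to another by the bi-H\"older boundary map conjugating the two holonomies.

\subsection{Length and angle}\label{sec:angle}
Fix a smooth compactly supported $\psi\ge0$ on $\HH^2$ with $\sum_{\gamma\in\Gamma}\psi\circ\gamma=1$. Then $\int_Z\kappa=\int_{\HH^2}\psi\kappa$ for every invariant $2$-form $\kappa$. The length of a H\"older current is the integral over $Z$ of its product with arclength \cite{BonENS}. In terms of this partition of unity,
\[\ell_\alpha(Z)=\int\Big(\int_g\psi\,ds\Big)d\alpha(g).\]

Now suppose that $\alpha$ and $\beta$ have disjoint supports in $\cG$. There are $\epsilon>0$ and $r<1$ such that, for $g\in\supp\alpha$, $h\in\supp\beta$ and $x\in\HH^2$,
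\begin{equation}\label{eq:transverse}
|u_n(x)|\le\epsilon\ \text{ and }\ |u_m(x)|\le\epsilon\quad\Longrightarrow\quad|\langle n,m\rangle|<r.
\end{equation}
Otherwise, by compactness of $Z$, some $g\in\supp\alpha$ and $h\in\supp\beta$ would share a point without crossing, and so be equal.

Choose an even $\zeta\in C_c^\infty(-1,1)$ equal to $1$ on $[-r,r]$. For crossing geodesics let $\theta(g,h)\in(0,\pi)$ be the counterclockwise angle from $g$ to $h$. The integral in Theorem \ref{thm:cos} is the value on $\cos\theta$ of the product distribution $\alpha\otimes\beta$, on the space of crossing pairs modulo $\Gamma$ \cite[\S7]{Farre}. Explicitly, it is
\begin{equation}\label{eq:Cos}
\Cos(\alpha,\beta)=\iint\zeta(\langle n,m\rangle)\,\psi(g\cap h)\cos\theta(g,h)\;d\alpha(g)\,d\beta(h).
\end{equation}
The factor $\zeta$ equals $1$ near every crossing pair in $\supp\alpha\times\supp\beta$. Its only role is to make the integrand a smooth compactly supported function on $\cG\times\cG$.

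\subsection{Teichm\"uller space}
We need one standard fact about boundary maps. Quasiconformal deformations were used in a similar way by \v Sari\'c \cite{Saric} and Otal \cite{Otal} to differentiate the Liouville current.

\begin{lemma}\label{lem:chart}
There is a chart $t\mapsto Z_t=\HH^2/\rho_t(\Gamma)$ of $\T(S)$, defined near $0\in\RR^{2N}$, with $\rho_t$ smooth in $t$ and $\rho_0$ the inclusion, that has the following property. The maps $w_t:S^1\to S^1$ conjugating $\rho_0$ to $\rho_t$ are smooth in $t$, and each of their $t$-derivatives is bounded in $C^{1/2}(S^1,\CC)$, uniformly in $t$.
\end{lemma}

\begin{proof}
In the disc model, take $\Gamma$-invariant Beltrami coefficients $\nu_1,\dots,\nu_{2N}$ representing a real basis of $T_Z\T(S)$, and extend them by reflection in $S^1$. For small $t\in\CC^{2N}$, let $w_t$ be the $2$-quasiconformal homeomorphism of $\CC$ that fixes $0$ and $1$ and has coefficient $\sum t_j\nu_j$. For real $t$ it preserves the disc, and $\rho_t(\gamma)=w_t\gamma w_t^{-1}$ defines a chart.

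For each $z$, the value $w_t(z)$ is holomorphic in $t$ \cite{AB}. Normalized $2$-quasiconformal maps are uniformly bounded and uniformly $\frac12$-H\"older on compact sets \cite[\S3.10]{AIM}. Now apply Cauchy's estimates to $w_t(p)$ and to $(w_t(p)-w_t(q))/|p-q|^{1/2}$, for $p\ne q$ in $S^1$.
\end{proof}

\subsection{The symplectic form}
Let a dot denote the derivative at $t=0$ in a given direction. That direction determines a cocycle $c:\Gamma\to V$ by $\dot\rho(\gamma)\gamma^{-1}x=x\times c(\gamma)$. The function
\begin{equation}\label{eq:U}
U(x)=\sum_{\gamma\in\Gamma}\psi(\gamma^{-1}x)\,c(\gamma)\qquad\text{satisfies}\qquad U(\gamma x)=\gamma U(x)+c(\gamma),
\end{equation}
so $dU$ is a closed equivariant $V$-valued $1$-form. Goldman \cite{Goldman} showed that passing to $[dU]$ identifies $T_Z\T(S)$ with the cohomology of such forms, and that, up to a constant factor,
\[\wWP([\xi],[\xi'])=\int_Z\langle\xi\wedge\xi'\rangle.\]
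We take the factor to be $1$; Remark \ref{rmk:norm} confirms that this is the normalization of \cite{Farre}. Our sign conventions are $\wWP(X_f,\cdot)=df$ and $\{f_1,f_2\}=\wWP(X_{f_1},X_{f_2})=df_1(X_{f_2})$.

\section{The Hamiltonian vector field of a length function}\label{sec:field}

\subsection{Smoothing}\label{sec:smooth}
Fix any $\epsilon>0$ and a smooth odd function $\chi:\RR\to\RR$ with $\chi(u)=\frac12$ for $u\ge\epsilon$. Write $\chi_n=\chi\circ u_n$ and set
\[\Omega_g=\chi'(u_n)\,\vol,\qquad\eta_g=n\,d\chi_n.\]
These forms do not depend on the sign of $n$. They are equivariant under $\mathrm{SO}_0(2,1)$ and are supported in the \emph{strip} $\{|u_n|\le\epsilon\}$ of $g$.

More generally, let $\xi_g$ be a family of forms, each supported in the strip of $g$, whose coefficients are finite sums of products of a locally H\"older function of $n$ and a smooth function of $(n,x)$. The geodesics whose strips meet a given closed ball form a compact set. So the coefficients of $\xi_\bullet(x)$ are, locally in $x$, smooth maps into some $C^a_K$, and a H\"older current $\alpha$ is a bounded functional on that space. Hence
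\[\xi_\alpha=\int\xi_g\,d\alpha(g)\]
is a smooth form, and this averaging commutes with $d$ and with integration over compact sets. If the family is $\Gamma$-equivariant, so is $\xi_\alpha$. In particular $\eta_\alpha$ is closed and equivariant, and so defines a vector $[\eta_\alpha]\in T_Z\T(S)$.

The next lemma is the usual independence of an integral from the partition of unity.

\begin{lemma}\label{lem:unfold}
Let $D$ be a $\Gamma$-invariant distribution on $M=\cG$ or $M=\cG\times\cG$. Let $(\kappa_y)_{y\in M}$ be a smooth $\Gamma$-equivariant family of real $2$-forms, with $\kappa_y$ supported in the strip of $y$, or in the intersection of its two strips. Let $p(y,x)\in\HH^2$ be smooth and $\Gamma$-equivariant near the support $\Sigma\subset M\times\HH^2$ of $\kappa$. Then
\[\int_Z\int\kappa_y\,dD(y)=\int\Big(\int_{\HH^2}\psi(p(y,\cdot))\,\kappa_y\Big)dD(y).\]
\end{lemma}

\begin{proof}
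Put $q(y,x)=x$. Since $\Sigma/\Gamma$ is compact, $p$ and $q$ are proper on $\Sigma$. For smooth $f$ whose support meets $\Sigma$ in a compact set, let $I(f)=\int(\int_{\HH^2}f\kappa_y)\,dD(y)$. The functional $I$ is $\Gamma$-invariant, so
\[I(\psi(q))=\sum_\gamma I\big(\psi(q)\,\psi(\gamma p)\big)=\sum_\gamma I\big(\psi(\gamma^{-1}q)\,\psi(p)\big)=I(\psi(p)),\]
where only finitely many terms are nonzero.
\end{proof}

Apply the lemma to $\Omega_g$, with $p(g,\cdot)$ the orthogonal projection onto $g$. In Fermi coordinates the area element is $du_n\,ds$, and $\int_\RR\chi'=1$. Therefore
\begin{equation}\label{eq:length}
\ell_\alpha(Z)=\int_Z\Omega_\alpha.
\end{equation}

\subsection{Variation of length}

\begin{proposition}\label{prop:field}
For every H\"older current $\alpha$, the function $\ell_\alpha$ is smooth and $X_{\ell_\alpha}(Z)=[\eta_\alpha]$. Consequently, for any two H\"older currents,
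\begin{equation}\label{eq:bracket}
\{\ell_\alpha,\ell_\beta\}(Z)=\int_Z\iint\langle n,m\rangle\;d\chi_n\wedge d\chi_m\;d\alpha(g)\,d\beta(h).
\end{equation}
\end{proposition}

\begin{proof}
Work in the chart of Lemma \ref{lem:chart}. Let $g_t$, with normal $n_t$, be the geodesic obtained by applying $w_t$ to the endpoints of $g$. Let $f_t(x)$ be the point of $\HH^2$ on the ray through the future timelike vector
\[\sum_\gamma\psi(\gamma^{-1}x)\,\rho_t(\gamma)\gamma^{-1}x.\]
Then $f_t\circ\gamma=\rho_t(\gamma)\circ f_t$, $f_0=\mathrm{id}$ and $\dot f(x)=x\times U(x)$. The induced map $Z\to Z_t$ is homotopic to the change of marking, so it has degree one. Thus \eqref{eq:length}, applied on $Z_t$, gives
\begin{equation}\label{eq:lt}
\ell_\alpha(Z_t)=\int\Big(\int_{\HH^2}\psi\,f_t^*\Omega_{g_t}\Big)d\alpha(g).
\end{equation}
The inner integral is a smooth function of $t$ and the endpoints of $g_t$. For small $t$ it vanishes when $g$ lies outside a fixed compact set $K$. By Lemma \ref{lem:chart} and the chain rule, each of its $t$-derivatives is bounded in $C^{1/2}_K$, so by Taylor's formula it depends smoothly on $t$ in that space. Hence $\ell_\alpha$ is smooth, and \eqref{eq:lt} may be differentiated under both integral signs.

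Fix a direction of differentiation, with cocycle $c$, and put
\[J=n\times\dot n,\qquad W=n\times\big(n\times U(x)-\dot n\big).\]
Since $\dot n\perp n$, the second identity in \eqref{eq:cross} gives
\[\dot n=n\times J,\qquad U-J=W+\langle U,n\rangle n.\]
The first equation says that $g_t$ moves, to first order, by the Killing field $x\times J$. So the derivative of $f_t^*\Omega_{g_t}$ is the Lie derivative of $\Omega_g$ along $x\times(U-J)$. By Cartan's formula and the first identity in \eqref{eq:cross}, it equals
\begin{equation}\label{eq:cartan}
-d\big(\chi'(u_n)\langle U-J,dx\rangle\big)=-d\big(\langle U,n\rangle\,d\chi_n\big)-d\xi_g=\langle\eta_g\wedge dU\rangle-d\xi_g,
\end{equation}
where $\xi_g=\chi'(u_n)\langle W,dx\rangle$.

The point of this splitting is that $\xi_g$ is $\Gamma$-equivariant. Indeed, differentiating $(\gamma n)_t=\rho_t(\gamma)n_t$ shows that the velocity of $\gamma n$ is $\gamma\dot n+\gamma n\times c(\gamma)$, while \eqref{eq:U} gives
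\[\gamma n\times U(\gamma x)=\gamma(n\times U(x))+\gamma n\times c(\gamma).\]
The two terms involving $c$ cancel in $W$. Moreover $\dot n$ is an odd function of $n$, and it is locally H\"older by Lemma \ref{lem:chart}. By \S\ref{sec:smooth}, the average $\xi_\alpha$ is therefore a smooth $1$-form on the closed surface $Z$. Now \eqref{eq:lt}, \eqref{eq:cartan} and Stokes's theorem give
\[d\ell_\alpha([dU])=\int_Z\langle\eta_\alpha\wedge dU\rangle-\int_Zd\xi_\alpha=\wWP([\eta_\alpha],[dU]).\]
Thus $X_{\ell_\alpha}(Z)=[\eta_\alpha]$. Formula \eqref{eq:bracket} is $\int_Z\langle\eta_\alpha\wedge\eta_\beta\rangle$ written out.
\end{proof}

\begin{remark}\label{rmk:norm}
Let $\alpha$ be a simple closed geodesic with unit weight. Along a geodesic arc in $\HH^2$ whose endpoints avoid the strips, $\eta_\alpha$ integrates to the sum of the forward-pointing normals $n$ of the leaves crossed. Each field $x\times n$ translates along its leaf to the left at unit speed. So $X_{\ell_\alpha}$ is the unit speed left twist, as in \cite[\S2]{Farre}.
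\end{remark}

\section{Hamiltonian flows in shear coordinates}\label{sec:flow}

We first evaluate \eqref{eq:bracket} when both currents lie on one maximal lamination $\lambda$, and then prove a general form of Theorem \ref{thm:pA}.

\subsection{The Thurston form}
Let $\cN$ be a thin train track neighborhood of $\lambda$, and let $\widehat\cN$ be the double cover on which the ties, and hence the branches, are coherently oriented. Weighting each branch by the $\alpha$-mass of a tie turns $\alpha\in\cH(\lambda)$ into a $1$-cycle $\widehat\alpha$ in $\widehat\cN$. The Thurston form is half the intersection number, $\wTh(\alpha,\beta)=\frac12\,\widehat\alpha\cdot\widehat\beta$. We quote the following parametrization.

\begin{theorem}[Thurston \cite{Thurston}, Bonahon \cite{BonShear}]\label{thm:shear}
The space $(\cH(\lambda),\wTh)$ is symplectic of dimension $2N$. The shear map $\sigma:\T(S)\to\cH(\lambda)$ satisfies $\ell_\alpha=\wTh(\alpha,\sigma)$. It is a real analytic diffeomorphism onto the cone where $\wTh(\mu,\cdot)>0$ for every nonzero transverse measure $\mu$ on $\lambda$. The stretch lines directed by $\lambda$, parametrized by arclength, correspond to the rays $s\mapsto e^s\sigma_0$ in this cone.
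\end{theorem}

\begin{proposition}[S\"ozen--Bonahon \cite{SB}]\label{prop:SB}
For $\alpha,\beta\in\cH(\lambda)$ we have $\{\ell_\alpha,\ell_\beta\}=\wTh(\alpha,\beta)$. Hence $\sigma_*X_{\ell_\beta}=\beta$ and $\sigma^*\wTh=\wWP$.
\end{proposition}

\begin{proof}
We first note that the averaging of \S\ref{sec:smooth} applies also to families that are locally Lipschitz in $(g,h)\in\widetilde\lambda\times\widetilde\lambda$ and supported in both strips. Indeed, H\"older functions on $\widetilde\lambda$ extend to $\cG$ with controlled norm, and for $f$ supported in a fixed compact set,
\[\|f(\cdot,h)-f(\cdot,h')\|_{C^{1/2}}\le C\|f\|_{\mathrm{Lip}}\,d(h,h')^{1/2},\]
because a double difference of $f$ is at most $2\|f\|_{\mathrm{Lip}}\min\{d(g,g'),d(h,h')\}$. So the iterated integral $\iint f\,d\alpha\,d\beta$ is bounded in terms of $\|f\|_{\mathrm{Lip}}$.

Two leaves never cross, so we can choose their normals with $\langle n,m\rangle\ge1$, uniquely up to a common sign. In \eqref{eq:bracket}, write $\langle n,m\rangle=1+(\langle n,m\rangle-1)$.

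\emph{The first term gives $\wTh$.} Take $\epsilon$ so small that the strips of the leaves lie in the interior of the lift of $\cN$, that a leaf crosses every lifted tie that meets its strip, and that leaves are nearly parallel where their strips overlap. Our choice of normals then means that $n$ and $m$ point the same way along the ties. On $\widehat\cN$, let all normals point the positive way. Then $\vartheta_\alpha=\int d\chi_n\,d\alpha$ is a closed real $1$-form with compact support in the interior of $\widehat\cN$, and its integral over a tie is the $\alpha$-mass of that tie. It is therefore Poincar\'e dual to $\widehat\alpha$, and the first term contributes $\frac12\int_{\widehat\cN}\vartheta_\alpha\wedge\vartheta_\beta=\wTh(\alpha,\beta)$.

\emph{The second term is exact.} The vector $v=n-m$ satisfies $\langle v,v\rangle=-2(\langle n,m\rangle-1)\le0$. So $u_n-u_m=\langle v,x\rangle$ has a constant sign $\delta\in\{0,\pm1\}$ on $\HH^2$. Set
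\[\xi_{g,h}=(\langle n,m\rangle-1)\Big(\chi_n-\frac\delta2\Big)d\chi_m,\qquad\text{so that}\qquad d\xi_{g,h}=(\langle n,m\rangle-1)\,d\chi_n\wedge d\chi_m.\]
This family is equivariant and is unchanged when both normals are reversed. It is supported in both strips: if $\delta=1$, then $-\epsilon<u_m<u_n<\epsilon$ wherever it is nonzero; the case $\delta=-1$ is symmetric; and it vanishes if $\delta=0$. It is also locally Lipschitz in $(g,h)$. Indeed, $\delta\langle v,v\rangle$ is a polynomial on each half of the cone $\langle v,v\rangle\le0$ and vanishes on the boundary, so it extends by zero to a locally Lipschitz function on $V$. Hence $\iint\xi_{g,h}\,d\alpha\,d\beta$ is a smooth $1$-form on $Z$, and the second term contributes zero by Stokes's theorem.

Finally, $\wTh(\alpha,\sigma_*X_{\ell_\beta})=d\ell_\alpha(X_{\ell_\beta})=\wTh(\alpha,\beta)$ for all $\alpha$. So $\sigma_*X_{\ell_\beta}=\beta$. These vector fields span every tangent space, and $\sigma^*\wTh$ and $\wWP$ agree on them.
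\end{proof}

\subsection{Pseudo-Anosov mapping classes}
Let $\varphi$ be any pseudo-Anosov class, and let $\lambda$ be a maximal lamination containing $\mu_+$. It is obtained from $\mu_+$ by adding finitely many isolated diagonals. We use two classical facts. First, $\mu_+$ is uniquely ergodic \cite[Expos\'e 12]{FLP}, so its multiples are the only transverse measures on $\lambda$. Second, the action of $\varphi$ on $\cH(\mu_+)$ is the restriction of a primitive nonnegative matrix with positive eigenvector $\mu_+$ \cite[Theorem 4.1]{PP}. By Perron--Frobenius, $\Lambda$ is a simple, strictly dominant eigenvalue of this action.

Choose $k\ge1$ such that $\varphi^k$ preserves $\lambda$ and its action $B$ on $\cH(\lambda)$ has no negative real eigenvalue. There is such a $k$ bounded in terms of the genus. Indeed, $\varphi$ permutes the boundedly many choices of $\lambda$, and for each eigenvalue $z$ at most one of $z,z^2,z^4,\dots$ is negative. Let $A$ be the principal logarithm of $B$, which is a real operator.

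\begin{theorem}\label{thm:general}
For any symplectic basis $\alpha_i,\beta_i$ of $\cH(\lambda)$, the real analytic function
\[F=\frac12\sum_{i=1}^N\big(\ell_{A\alpha_i}\ell_{\beta_i}-\ell_{\alpha_i}\ell_{A\beta_i}\big)\]
has a complete Hamiltonian flow, whose time one map is $\varphi^{-k}$. Exactly one stretch line directed by $\lambda$ is $\varphi^k$-invariant. The function $F$ vanishes on it, and the flow traverses it forwards at speed $k\log\Lambda$.
\end{theorem}

\begin{proof}
The $\wTh$-adjoint of $B$ is $B^{-1}$, so the adjoint of $A$ is $\log(B^{-1})=-A$. Theorem \ref{thm:shear} gives $\sigma=\sum(\ell_{\alpha_i}\beta_i-\ell_{\beta_i}\alpha_i)$. Hence $F=\frac12\wTh(\sigma,A\sigma)$ and $dF=\wTh(-A\sigma,d\sigma)$. By Proposition \ref{prop:SB}, the Hamiltonian flow is $\sigma\mapsto e^{-tA}\sigma$.

The image of $\sigma$ is the half-space $\wTh(\mu_+,\cdot)>0$. The flow preserves it because $e^{tA}\mu_+=\Lambda^{kt}\mu_+$, so the flow is complete. Naturality of length gives $\ell_\alpha(\varphi^{-k}Z)=\ell_{B\alpha}(Z)$, that is, $\sigma(\varphi^{-k}Z)=B^{-1}\sigma(Z)$. So the time one map is $\varphi^{-k}$.

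Invariant stretch lines correspond to eigenrays of $B$ in the half-space. Generalized eigenspaces of $B$ are $\wTh$-orthogonal unless their eigenvalues are reciprocal, so such a ray has eigenvalue $\Lambda^{-k}$. Recording the masses of the added diagonals embeds $\cH(\lambda)/\cH(\mu_+)$ in a permutation representation, whose eigenvalues have modulus one. Thus $\Lambda^k$ is a simple eigenvalue of $B$. It follows that $\Lambda^{-k}$ is simple too, and that its eigenline pairs nontrivially with $\mu_+$. Exactly one ray of this line lies in the half-space. On that ray $A\sigma=-k\log(\Lambda)\,\sigma$, so $F=0$ and $e^{-tA}\sigma=e^{tk\log\Lambda}\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pA}]
Take $\lambda=\mu_+$ and $k=1$ in Theorem \ref{thm:general}. Then $A\alpha_i=\log(\Lambda_i)\alpha_i$ and $A\beta_i=-\log(\Lambda_i)\beta_i$.
\end{proof}

\section{A cosine formula}\label{sec:cos}

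Laminations with no common leaf lift to disjoint subsets of $\cG$. So Theorem \ref{thm:cos} is a special case of the following statement.

\begin{theorem}\label{thm:currents}
If $\alpha$ and $\beta$ are H\"older currents with disjoint supports in $\cG$, then $\{\ell_\alpha,\ell_\beta\}=\Cos(\alpha,\beta)$ at every $Z\in\T(S)$.
\end{theorem}

\begin{proof}
Take $\epsilon$ and $\zeta$ as in \S\ref{sec:angle}. By \eqref{eq:transverse}, inserting the factor $\zeta(\langle n,m\rangle)$ in \eqref{eq:bracket} does not change the integrand, at any given $x$, near $\supp\alpha\times\supp\beta$. The new integrand is supported on crossing pairs. Lemma \ref{lem:unfold}, with $D=\alpha\otimes\beta$ and $p(g,h,x)=g\cap h$, then gives
\[\{\ell_\alpha,\ell_\beta\}(Z)=\iint\zeta(\langle n,m\rangle)\,\psi(g\cap h)\,\langle n,m\rangle\Big(\int_{\HH^2}d\chi_n\wedge d\chi_m\Big)d\alpha(g)\,d\beta(h).\]

Given a crossing pair with angle $\theta$, apply an orientation-preserving isometry and choose the signs of the normals so that $n=(0,1,0)$ and $m=(0,\cos\theta,\sin\theta)$. Then $\langle n,m\rangle=\cos\theta$, and
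\[(u_n,u_m)=(x_1,\;x_1\cos\theta+x_2\sin\theta)\]
is an orientation-preserving diffeomorphism $\HH^2\to\RR^2$. Hence $\int_{\HH^2}d\chi_n\wedge d\chi_m=(\int_\RR\chi')^2=1$, and the bracket equals \eqref{eq:Cos}.
\end{proof}

\begin{remark}
The transversality hypothesis cannot simply be dropped. If $\lambda_1=\lambda_2$ is maximal, then no leaves cross, but by Proposition \ref{prop:SB} the bracket is the nondegenerate form $\wTh$. The hypothesis does hold for the attracting and repelling laminations of $\varphi$. So Theorem \ref{thm:cos} and the Leibniz rule compute the bracket of the potentials that Theorem \ref{thm:pA} attaches to $\varphi$ and $\varphi^{-1}$, as in \cite[\S8]{Farre}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:shear}]
By Proposition \ref{prop:SB}, the constant vector field $\alpha_2$ in shear coordinates is $X_{\ell_{\alpha_2}}$, and $d\ell_{\alpha_1}(X_{\ell_{\alpha_2}})=\{\ell_{\alpha_1},\ell_{\alpha_2}\}$.
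\end{proof}

\begin{thebibliography}{Bon97b}

\bibitem[Abl26]{Ablondi} A.~Ablondi, \emph{A de Rham perspective on the symplectic geometry of Teichm\"uller space}, arXiv:2607.24362.

\bibitem[AB60]{AB} L.~Ahlfors and L.~Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. (2) \textbf{72} (1960), 385--404.

\bibitem[AIM09]{AIM} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem[Bon96]{BonShear} F.~Bonahon, \emph{Shearing hyperbolic surfaces, bending pleated surfaces and Thurston's symplectic form}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{5} (1996), 233--297.

\bibitem[Bon97a]{BonENS} F.~Bonahon, \emph{Geodesic laminations with transverse H\"older distributions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997), 205--240.

\bibitem[Bon97b]{BonTop} F.~Bonahon, \emph{Transverse H\"older distributions for geodesic laminations}, Topology \textbf{36} (1997), 103--122.

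\bibitem[BL23]{BL} M.~Bridgeman and F.~Labourie, \emph{Ghost polygons, Poisson bracket and convexity}, arXiv:2307.04380.

\bibitem[Far23]{Farre} J.~Farre, \emph{Hamiltonian flows for pseudo-Anosov mapping classes}, Comment. Math. Helv. \textbf{98} (2023), 135--194; arXiv:2106.13510.

\bibitem[FLP79]{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem[FS17]{FS} F.~Fillastre and A.~Seppi, \emph{Generalization of a formula of Wolpert for balanced geodesic graphs on closed hyperbolic surfaces}, arXiv:1711.03429.

\bibitem[Gen15]{Gendulphe} M.~Gendulphe, \emph{Derivatives of length functions and shearing coordinates on Teichm\"uller spaces}, arXiv:1506.06576.

\bibitem[Gol84]{Goldman} W.~Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984), 200--225.

\bibitem[Jun26]{Jung} H.~Jung, \emph{Convergence of cataclysm deformations on Anosov representations and applications}, arXiv:2606.05313.

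\bibitem[Ker83]{Kerckhoff} S.~Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. (2) \textbf{117} (1983), 235--265.

\bibitem[Ota07]{Otal} J.-P.~Otal, \emph{About the embedding of Teichm\"uller space in the space of geodesic H\"older distributions}, Handbook of Teichm\"uller theory, Vol.~I, European Mathematical Society, 2007, 223--248.

\bibitem[PP87]{PP} A.~Papadopoulos and R.~Penner, \emph{A characterization of pseudo-Anosov foliations}, Pacific J. Math. \textbf{130} (1987), 359--377.

\bibitem[\v Sar04]{Saric} D.~\v Sari\'c, \emph{Infinitesimal Liouville distributions for Teichm\"uller space}, Proc. London Math. Soc. (3) \textbf{88} (2004), 436--454.

\bibitem[SB01]{SB} Y.~S\"ozen and F.~Bonahon, \emph{The Weil--Petersson and Thurston symplectic forms}, Duke Math. J. \textbf{108} (2001), 581--597.

\bibitem[Thu86]{Thurston} W.~Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, preprint, 1986; arXiv:math/9801039.

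\bibitem[Wol83]{Wolpert} S.~Wolpert, \emph{On the symplectic geometry of deformations of a hyperbolic surface}, Ann. of Math. (2) \textbf{117} (1983), 207--234.

\end{thebibliography}

\end{document}
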